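\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dvol}{dvol}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A nonlinear tractor connection]{A nonlinear tractor connection for quasi-Einstein metrics}
\author{Claude}
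\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the nontrivial quasi-Einstein structures in a conformal class, with no measure prescribed, correspond to parallel sections of a conformally invariant nonlinear connection on a bundle with $(2n+5)$-dimensional fibers. The correspondence includes static metrics and gradient Ricci solitons. It follows that such structures depend on at most $2n+5$ parameters, with equality only in the conformally flat case. For $n\geq8$ we prove that the largest number of parameters in any other conformal class is exactly $2n-5$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $(M^n,g,e^{-\phi}\dvol_g)$ be a smooth metric measure space with dimensional parameter $m$. It is \emph{quasi-Einstein} if
\begin{equation}
\label{eqn:qe}
\Ric_\phi^m:=\Ric+\nabla^2\phi-\frac1m\,d\phi\otimes d\phi=\lambda g
\end{equation}
for some constant $\lambda$. For positive integers $m$ this equation governs Einstein warped products, among them static metrics, and for $m=\pm\infty$ it defines gradient Ricci solitons. By a \emph{quasi-Einstein structure} on a conformal manifold $(M,c)$ we mean a solution $(g,\phi)$ of~\eqref{eqn:qe} with $g\in c$. It is \emph{nontrivial} if $\phi$ is not constant.

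Case~\cite{Case} brought the tractor calculus to bear on this equation. For finite $m$ one can write $g=u^{-2}\bg$ and $e^{-\phi}=(v/u)^m$, where $\bg$ is the conformal metric and $u,v$ are densities of weight one. The main theorem of~\cite{Case} assumes that $v$ and an integration constant $\mu$ are given in advance, and that $m\notin\{-n,1-n,2-n,\pm\infty\}$. It then identifies the solutions $u$ with the parallel sections of a subbundle of rank $n+1$ of the standard tractor bundle $\bT$. In~\cite[Section~4]{Case} Case also poses the problem in which only $c$ and $m$ are given. He derives necessary tractor equations for it, but leaves the correspondence open.

Much of the related work also constrains the measure. He, Petersen and Wylie~\cite{HPW} fix the metric, and prove structure and gap theorems for the resulting linear equation. Jauregui and Wylie~\cite{JW} classify the conformal changes which preserve $d\phi$. Brozos-V\'azquez, Garc\'ia-R\'io and Moj\'on-\'Alvarez~\cite{BGM} study weighted Einstein metrics within one weighted conformal class. With both the conformal factor and the potential free, Catino, Mastrolia, Monticelli and Rigoli~\cite{CMMR2} found necessary conditions for a metric to be conformal to a soliton, and Friedrich~\cite{Friedrich} described the conformally related asymptotically flat static vacuum data in dimension three. We know of no earlier closed prolongation or dimension bound for the general problem.

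In this article we establish the correspondence with nothing prescribed except $c$ and $m$. Throughout, $M$ is connected, $c$ is Riemannian, and
\begin{equation}
\label{eqn:range}
n\geq3,\qquad m\in\left(\bR\cup\{\pm\infty\}\right)\setminus\{0,2-n\}.
\end{equation}
Let $\bX$ be the canonical null tractor, and consider the open subset
\[ \bP=\left\{(I,J,\alpha)\in\bT\oplus\bT\oplus\bR\colon \lp\bX,I\rp>0,\ \bX\wedge I\wedge J\neq0\right\} \]
of a vector bundle of rank $2n+5$. A \emph{connection} on $\bP$ is a horizontal distribution, and it is \emph{flat} if this distribution is integrable.

\begin{thm}
\label{thm:main}
There is a connection on $\bP$, depending only on $c$ and $m$, and a second order operator $L$, taking each pair $(g,\phi)\in c\times C^\infty(M)$ to a section of $\bP$ over $\{d\phi\neq0\}$, such that the following hold.
\begin{enumerate}
\item $(g,\phi)$ is a nontrivial quasi-Einstein structure if and only if $\{d\phi\neq0\}$ is dense and $L(g,\phi)$ is parallel.
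\item Every parallel section of $\bP$ equals $L(g,\phi)$ for a unique pair $(g,\phi)$.
\item The connection is flat if and only if $c$ is locally conformally flat.
\end{enumerate}
\end{thm}

Thus $v$ and $\mu$ need not be prescribed, and the values $m=-n,1-n,\pm\infty$ are allowed. The range of $m$ is optimal. When $m=0$ there is no potential, and when $m=2-n$ the local solutions can form an infinite-dimensional space (Remark~\ref{rk:range}).

The solutions no longer form a vector space, so we count parameters. A \emph{$k$-parameter family} is a smooth family $(g_t,\phi_t)$ of nontrivial quasi-Einstein structures on $(M,c)$, with $t$ in a nonempty open subset of $\bR^k$, such that the $k$ derivatives $\partial_{t_i}(g_t,\phi_t)$ are linearly independent for each $t$. Rescaling $g$ and adding a constant to $\phi$ count as two parameters.

\begin{thm}
\label{thm:dimension}
Suppose that $(M^n,c)$ carries a $k$-parameter family.
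\begin{enumerate}
\item We have $k\leq2n+5$, and equality implies that $c$ is locally conformally flat. Conversely, $k=2n+5$ is attained near each point of every locally conformally flat manifold.
\item If $n\geq4$ and $k>n+3$, then away from the critical points of $\phi_t$ each $g_t$ is locally a warped product over an interval with Einstein fiber. Moreover, some connected open set carries at least $(k-1)/2$ linearly independent parallel standard tractors.
\item If $n\geq4$ and $c$ is not locally conformally flat, then
\[ k\leq\max\{2n-5,\,n+3\}. \]
For every $n\geq5$ and every $m$, the value $2n-5$ is attained by a conformal class which is not locally conformally flat. In particular, the bound is sharp for $n\geq8$.
\end{enumerate}
\end{thm}

The corresponding numbers for almost Einstein scales are $n+2$ and $n-3$. The latter is due to Gregorovi\v{c} and \v{S}ilhan~\cite{GS}, and we use it to pass from (2) to (3). That conformally flat solutions are local warped products is known~\cite{CaoChen,CMMR}.

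Two of our ingredients are borrowed. The first is the conformal change which removes the Hessian from~\eqref{eqn:qe}; see~\cite{Catino} and~\cite[Proposition~3.1]{JW}. The second is the relation between a Cotton-type tensor and the level sets of the potential, found by Cao and Chen~\cite{CaoChen}. We read this relation as a formula for all but two components of $\nabla^2\phi$, and this closes the system.

Sections~\ref{sec:tractors} and~\ref{sec:smms} fix notation and rewrite~\eqref{eqn:qe}. Section~\ref{sec:formulation} defines the connection, and Section~\ref{sec:properties} proves the correspondence. Section~\ref{sec:applications} proves Theorem~\ref{thm:dimension} and the flatness criterion. Section~\ref{sec:conclusion} discusses the hypotheses and what remains open.

\section{Tractor Bundles}
\label{sec:tractors}

Given a metric $g$, we identify vectors with one-forms, write $\theta^2=\theta\otimes\theta$, and denote the tracefree part of a symmetric tensor $S$ by $S_0$. The divergence is $\delta$. The Schouten tensor is $P=\frac1{n-2}(\Ric-\J g)$, where $\J=\tr P$, and $\delta P=d\J$. We put
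\begin{align*}
(\eta\wedge S)(X,Y,Z)&=\eta(X)S(Y,Z)-\eta(Y)S(X,Z),\\
dS(X,Y,Z)&=(\nabla_XS)(Y,Z)-(\nabla_YS)(X,Z),\\
R_\xi(X,Y,Z)&=\lp\nabla_X\nabla_Y\xi-\nabla_Y\nabla_X\xi-\nabla_{[X,Y]}\xi,Z\rp .
\end{align*}
Then $d\nabla^2f=R_{\nabla f}$. We define $W_\xi$ in the same way from the Weyl tensor. The Cotton tensor $C=dP$ is tracefree, and for $n\geq4$ it is a constant multiple of $\delta W$. If $\hat g=e^{-2s}g$, then
\begin{equation}
\label{eqn:change}
\hat P=P+\nabla^2s+ds^2-\tfrac12|ds|^2g,\qquad \hat C=C+W_{\nabla s}.
\end{equation}

We recall some facts from~\cite{BEG}. A scale $g\in c$ splits $\bT$ as $\bR\oplus TM\oplus\bR$. We write $I=(\sigma,\omega,\rho)$ and call these the top, middle and bottom slots. In the scale $\hat g$ the same tractor is
\begin{equation}
\label{eqn:law}
\left(e^{-s}\sigma,\ e^s(\omega-\sigma\nabla s),\ e^s\big(\rho+\lp\omega,\nabla s\rp-\tfrac12|ds|^2\sigma\big)\right).
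\end{equation}
The tractor metric is $|I|^2=2\sigma\rho+|\omega|^2$, and $\bX=(0,0,1)$. The normal tractor connection is
\[ \nabla I=\left(d\sigma-\omega,\ \nabla\omega+\sigma P+\rho g,\ d\rho-P\omega\right). \]
For a density $\sigma\in\mE[1]$ of weight one, $\frac1n\bD\sigma=(\sigma,\nabla\sigma,-\frac1n(\Delta\sigma+\J\sigma))$. A tractor $I$ has this form exactly when $\nabla I$ has vanishing top slot and tracefree middle slot. The operator $\frac1n\bD$ is an isomorphism from the space of \emph{almost Einstein scales}, that is, solutions of $(\nabla^2\sigma+\sigma P)_0=0$, to the space of parallel tractors.

\begin{thm}[{\cite[Theorem~1.1]{GS}}]
\label{thm:gs}
On a connected Riemannian conformal manifold of dimension $n\geq3$ which is not locally conformally flat, the almost Einstein scales form a space of dimension at most $n-3$.
\end{thm}

\section{Smooth Metric Measure Spaces}
\label{sec:smms}

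With $1/m=0$ when $m=\pm\infty$, set
\[ a=\frac2{n-2},\qquad \kappa=\frac1{n-2}\left(\frac1{n-2}+\frac1m\right),\qquad \gamma=\frac4{n-2}+\frac2m . \]
Then $a(\gamma-a)=4\kappa$, and~\eqref{eqn:range} gives $\kappa\neq0$. To a pair $(g,\phi)$ we associate
\[ h=e^{-a\phi}g\in c,\qquad \theta=d\phi,\qquad \tau=\Delta_h\phi . \]
The pairs $(g,\phi)$ and $(h,\phi)$ determine each other. \emph{From now on, curvatures, derivatives and norms refer to $h$ unless we say otherwise.} Where $\theta\neq0$ we write $\nu=\theta/|\theta|$.

\begin{prop}
\label{prop:frame}
Define $p$ by $\J=np+\kappa|\theta|^2$, and let $q=2(n-1)p+\kappa|\theta|^2$. Then $(g,\phi)$ is quasi-Einstein if and only if
\begin{align}
\label{eqn:E1} P&=\kappa\theta^2+ph,\\
\label{eqn:E2} d\tau&=(\gamma\tau-2q)\theta .
\end{align}
Moreover, \eqref{eqn:E1} implies that $\Ric=(n-2)\kappa\theta^2+qh$ and
\begin{equation}
\label{eqn:bianchi}
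dp=\frac{\kappa}{n-1}\left(\tau\theta-\nabla^2\phi(\theta)\right),\qquad dq=2\kappa\tau\theta .
\end{equation}
\end{prop}

\begin{proof}
Assume~\eqref{eqn:E1}. The formula for $\Ric$ is immediate. The identity $\delta P=d\J$ reads
\[ \kappa\tau\theta+\kappa\nabla^2\phi(\theta)+dp=n\,dp+2\kappa\nabla^2\phi(\theta), \]
which gives~\eqref{eqn:bianchi}.

For any pair, the conformal change of the Ricci tensor yields
\[ \Ric=\Ric_\phi^m(g)+(n-2)\kappa\theta^2+\tfrac a2\tau h . \]
Hence $\Ric_\phi^m(g)=\lambda g$ for some function $\lambda$ if and only if~\eqref{eqn:E1} holds, and then $\lambda=e^{-a\phi}(q-\frac a2\tau)$. By~\eqref{eqn:bianchi} and $a(\gamma-a)=4\kappa$,
\[ d\lambda=-\tfrac a2e^{-a\phi}\left(d\tau-(\gamma\tau-2q)\theta\right). \qedhere \]
\end{proof}

Given a smooth family of structures, a dot denotes the derivative along a tangent vector to the parameter space. The corresponding \emph{variation} is the pair of functions $(s,\chi)$ defined by
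\[ \dot h=-2sh,\qquad \chi=\kappa\dot\phi . \]

\begin{lem}
\label{lem:analytic}
For a quasi-Einstein structure, $h$, $\phi$ and all variations are real analytic in harmonic coordinates for $h$.
\end{lem}

\begin{proof}
By~\eqref{eqn:E2} and~\eqref{eqn:bianchi}, there is a constant vector $b\in\bR^2$ with
\[ \begin{pmatrix}q\\\tau\end{pmatrix}=\exp\left(\phi\begin{pmatrix}0&2\kappa\\-2&\gamma\end{pmatrix}\right)b . \]
So $\Ric=(n-2)\kappa\,d\phi^2+q(\phi)h$ and $\Delta\phi=\tau(\phi)$, where $q$ and $\tau$ are entire functions. In harmonic coordinates this is an analytic elliptic system, and its smooth solutions are analytic~\cite{DK,Morrey}.

In a family, $b$ depends smoothly on the parameters, and
\[ \dot\J=\Delta s+2s\J,\qquad \dot\tau=\Delta\dot\phi+2s\tau-(n-2)\lp ds,\theta\rp . \]
Since $2(n-1)\J=(n-2)\kappa|\theta|^2+nq$, both $\Delta s$ and $\Delta\chi$ are affine functions of $(s,\chi,ds,d\chi)$ with analytic coefficients. Hence $s$ and $\chi$ are analytic.
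\end{proof}

\section{Tractor Formulation of Quasi-Einstein Metrics}
\label{sec:formulation}

\subsection{The nonlinear problem}

We begin with the operator $L$.

\begin{defn}
Given $(g,\phi)$, let $\sigma\in\mE[1]$ be the positive density with $h=\sigma^{-2}\bg$. On $\{d\phi\neq0\}$ define
\[ L(g,\phi)=\left(\tfrac1n\bD\sigma,\ \tfrac1n\bD(\phi\sigma),\ \tfrac1{n-1}\big(\tau-\nabla^2\phi(\nu,\nu)\big)\right). \]
\end{defn}

The last entry is $|\theta|$ times the mean curvature of the level sets of $\phi$. In the scale $h$, the first two entries are
\begin{equation}
\label{eqn:IJ}
I=\left(1,\ 0,\ -p-\tfrac\kappa n|\theta|^2\right),\qquad J=\phi I+\left(0,\ \theta,\ -\tfrac\tau n\right),
\end{equation}
so $L(g,\phi)$ takes values in $\bP$.

Now let $(I,J,\alpha)$ be a single point of a fiber $\bP_x$. By~\eqref{eqn:law} there are scales $h\in c$ in which $I$ has top slot $1$ and middle slot $0$. They all have the same one-jet at $x$, and so give the same splitting of $\bT_x$. We use~\eqref{eqn:IJ} to \emph{define} numbers $\phi,\tau,p$ and a covector $\theta$, which is nonzero because $\bX\wedge I\wedge J\neq0$. We then define $q$ and $\nu$ as before.

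\begin{defn}
Such a scale $h$ is \emph{adapted} to $(I,J,\alpha)$ if also $P=\kappa\theta^2+ph$ at $x$.
\end{defn}

By~\eqref{eqn:change}, adapted scales exist, and any two differ by a factor $e^{-2s}$ where $s$ has vanishing two-jet at $x$. By~\eqref{eqn:change} again, $C(x)$ and $\nabla C(x)$ are the same in all adapted scales. They are therefore well-defined smooth functions of the point of $\bP$, and so are the following quantities. With $T=C(\theta,\cdot,\cdot)$ and $\Sym$ the projection onto symmetric tensors, let
\begin{align}
\label{eqn:K} K=K(\theta,C)&=-\frac1{\kappa|\theta|^2}\Sym\left(T+\frac n{n-2}\,T(\cdot,\nu)\otimes\nu\right),\\
\label{eqn:A} A&=\alpha(h-n\nu^2)+\tau\nu^2+K .
\end{align}
Since $\tr T=0$ and $T(\nu,\cdot)=0$, we have $\tr K=0$ and $K(\nu,\nu)=0$. For an orthonormal basis $\{e_i\}$, define the one-form
\[ \beta=\sum_i\left(K(\theta,\nabla_{e_i}C)+\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}K(\theta+\varepsilon Ae_i,C)\right)(e_i,\cdot). \]
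This is what the chain rule gives for $\delta K$ when $\nabla\theta$ is replaced by $A$.

\begin{defn}
\label{defn:connection}
In an adapted scale, define $\Gamma_1,\Gamma_2\in T_x^\ast M\otimes\bT_x$ by
\begin{align*}
\Gamma_1&=\left(0,\ \kappa(\theta^2)_0,\ -\tfrac{\kappa}{n(n-1)}\big(n\tau\theta+(n-2)A\theta\big)\right),\\
\Gamma_2&=\phi\,\Gamma_1+\left(0,\ A_0,\ -\tfrac1n\big(\gamma\tau-2q+(n+1)\kappa|\theta|^2+2np\big)\theta\right),
\end{align*}
and define $\Gamma_3\in T_x^\ast M$ by
\begin{equation}
\label{eqn:G3}
\Gamma_3-n\Gamma_3(\nu)\nu=\big((n-2)\kappa|\theta|^2+q\big)\theta-\frac{\tau-n\alpha}{|\theta|^2}\big((n-1)\alpha\theta+K\theta\big)-\beta .
\end{equation}
The \emph{quasi-Einstein connection} on $\bP$ is the one for which a section is horizontal at $x$ exactly when $(\nabla I,\nabla J,d\alpha)=(\Gamma_1,\Gamma_2,\Gamma_3)$ at $x$.
\end{defn}

Equation~\eqref{eqn:G3} determines $\Gamma_3$ because the operator on its left side has eigenvalues $1$ and $1-n$. No choice of scale remains in the construction, so the connection depends only on $c$ and $m$.

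\subsection{The linear problem}

For comparison, we record what happens at $m=-n$ and $m=1-n$ when $v>0$ and $\mu$ are prescribed and $u$ may vanish. This only restates the viewpoint of~\cite{HPW}. Let $m\in\bR\setminus\{0,2-n\}$. In the scale $g_v=v^{-2}\bg$, the system~\cite[(3.4)]{Case} for a quasi-Einstein scale $u$ reduces to
\[ (m+n-2)\nabla^2u+u(\Ric-\mu g_v)=0,\qquad \lambda=\mu u^2+u\Delta u-(m+n-1)|\nabla u|^2 . \]
By the identity of Kim and Kim~\cite{KK}, with parameter $2-m-n$, the first equation forces this $\lambda$ to be constant. Hence $u\mapsto(u,\nabla u)$ identifies quasi-Einstein scales with the parallel sections of $\bT/\bR\bX$ for the linear connection
\[ (\sigma,\omega)\mapsto\left(d\sigma-\omega,\ \nabla\omega+\tfrac{\sigma}{m+n-2}(\Ric-\mu g_v)\right). \]
Thus the singularities at $m=-n$ and $m=1-n$ in~\cite{Case} disappear when a quotient of $\bT$ is used in place of a subbundle.

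\section{Properties of the Quasi-Einstein Connection}
\label{sec:properties}

\subsection{Preliminary computations}

For a symmetric tensor $S$, let
\[ \partial_\theta S=\theta\wedge S+\tfrac1{n-1}\big(S\theta-(\tr S)\theta\big)\wedge h . \]
This is the unique tensor of the form $\theta\wedge S+\zeta\wedge h$ which is tracefree in its last two arguments.

\begin{lem}
\label{lem:algebra}
Let $\theta\neq0$, and write $S=S'+b_1h+b_2\theta^2$ with $\tr S'=0$ and $S'(\nu,\nu)=0$. Then $S'=K(\theta,-\kappa\,\partial_\theta S)$. In particular, if $\theta\wedge S=\zeta\wedge h$, then $S=b_1h+b_2\theta^2$ and $\zeta=b_1\theta$.
\end{lem}

\begin{proof}
We have $\partial_\theta h=\partial_\theta\theta^2=0$. Write $S'=S^\top+\eta\otimes\nu+\nu\otimes\eta$, where $S^\top\nu=0$ and $\eta(\nu)=0$. Then
\[ (\partial_\theta S)(\theta,\cdot,\cdot)=|\theta|^2\left(S^\top+\tfrac{n-2}{n-1}\,\eta\otimes\nu\right). \]
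Substituting into~\eqref{eqn:K} gives $\Sym(S^\top+2\eta\otimes\nu)=S'$. If $\theta\wedge S=\zeta\wedge h$, then $\partial_\theta S=0$, so $S'=0$ and $(\zeta-b_1\theta)\wedge h=0$.
\end{proof}

\begin{lem}
\label{lem:closed}
Suppose that $(g,\phi)$ satisfies~\eqref{eqn:E1}. Then
\begin{equation}
\label{eqn:cotton}
C=-\kappa\,\partial_\theta\nabla^2\phi .
\end{equation}
Where $\theta\neq0$, the scale $h$ is adapted to $(I,J,\alpha)=L(g,\phi)$, and we have $\nabla^2\phi=A$ and $d\alpha=\Gamma_3$.
\end{lem}

\begin{proof}
Applying $d$ to~\eqref{eqn:E1} gives $C=-\kappa\,\theta\wedge\nabla^2\phi+dp\wedge h$, which is~\eqref{eqn:cotton} by~\eqref{eqn:bianchi}. The scale $h$ is adapted by~\eqref{eqn:IJ} and~\eqref{eqn:E1}. By Lemma~\ref{lem:algebra}, $\nabla^2\phi-A$ is a combination of $h$ and $\theta^2$. Its trace and its $(\nu,\nu)$ component vanish by the definitions of $\tau$ and $\alpha$. Hence $\nabla^2\phi=A$, and consequently $\delta K=\beta$.

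From $\nabla\theta=A$ we obtain
\[ \delta(\nu^2)=(\delta\nu)\nu+\nabla_\nu\nu=|\theta|^{-2}\big((n-1)\alpha\theta+K\theta\big). \]
The identity $\delta\nabla^2\phi=d\tau+\Ric(\theta)$ and~\eqref{eqn:A} give
\[ d\alpha-n\,d\alpha(\nu)\nu+d\tau(\nu)\nu+(\tau-n\alpha)\delta(\nu^2)+\beta=d\tau+\Ric(\theta). \]
Since $dq=2\kappa\tau\theta$ is closed, $d\tau=d\tau(\nu)\nu$. These two terms cancel, and what remains says that $d\alpha$ satisfies~\eqref{eqn:G3}.
\end{proof}

\subsection{Parallel sections}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
For any pair $(g,\phi)$, differentiating~\eqref{eqn:IJ} in the scale $h$ gives
\begin{equation}
\label{eqn:dIJ}
\begin{split}
\nabla I&=\left(0,\ P_0,\ -\tfrac1nd\J\right),\\
\nabla J&=\phi\nabla I+\left(0,\ (\nabla^2\phi)_0,\ -\tfrac1n(d\tau+nP\theta+\J\theta)\right).
\end{split}
\end{equation}
If~\eqref{eqn:E1} holds, then by~\eqref{eqn:bianchi} and Lemma~\ref{lem:closed}, on $\{\theta\neq0\}$,
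\[ d\J=\tfrac\kappa{n-1}\big(n\tau\theta+(n-2)A\theta\big),\qquad nP\theta+\J\theta=\big((n+1)\kappa|\theta|^2+2np\big)\theta . \]
Thus~\eqref{eqn:E1} implies $\nabla I=\Gamma_1$ and $d\alpha=\Gamma_3$, and it makes $\nabla J=\Gamma_2$ equivalent to~\eqref{eqn:E2}. Conversely, $h$ always gives the same splitting as an adapted scale, so the middle slot of $\nabla I=\Gamma_1$ is~\eqref{eqn:E1}. Therefore $L(g,\phi)$ is parallel if and only if \eqref{eqn:E1} and~\eqref{eqn:E2} hold on $\{d\phi\neq0\}$.

If this set is dense, the two equations extend to $M$ by continuity. For a nontrivial quasi-Einstein structure it is dense by Lemma~\ref{lem:analytic}. Together with Proposition~\ref{prop:frame}, this proves (1).

Now let $(I,J,\alpha)$ be any parallel section. Both $\Gamma_1$ and $\Gamma_2$ have vanishing top slot and tracefree middle slot. Hence $I=\frac1n\bD\sigma$ and $J=\frac1n\bD(\phi\sigma)$, where $\sigma=\lp\bX,I\rp$ and $\phi=\lp\bX,J\rp/\sigma$. This determines $h=\sigma^{-2}\bg$ and $g=e^{a\phi}h$, and~\eqref{eqn:dIJ} applies. The middle slot of $\nabla J-\phi\nabla I$ gives $(\nabla^2\phi)_0=A_0$. Both tensors $\nabla^2\phi$ and $A$ have trace $\tau$, so $\nabla^2\phi(\nu,\nu)=A(\nu,\nu)=\tau-(n-1)\alpha$. Thus $(I,J,\alpha)=L(g,\phi)$.
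\end{proof}

\section{Curvature and Applications to Families of Quasi-Einstein Metrics}
\label{sec:applications}

\subsection{Basic results on variations}

Fix a $k$-parameter family and a parameter value $t$. Let $V$ be the $k$-dimensional space of variations $(s,\chi)$ at $t$. We work at points where $\theta\neq0$, so that $A=\nabla^2\phi$.

\begin{lem}
\label{lem:jet}
At each such point $x$, the map $t\mapsto L(g_t,\phi_t)(x)\in\bP_x$ is an immersion. In particular $k\leq2n+5$, and a variation whose two-jet vanishes at $x$ is zero.
\end{lem}

\begin{proof}
Along a curve from $x$, the sections $L(g_t,\phi_t)$ solve one first order system of ordinary differential equations which does not involve $t$. Their derivative $\dot L$ therefore solves a homogeneous linear system. If $\dot L(x)=0$, then $\dot L$ vanishes near $x$, and so do $s$ and $\chi$. By Lemma~\ref{lem:analytic} they vanish on $M$. Finally, $\dot L(x)$ is a linear function of the two-jet of $(s,\chi)$ at $x$.
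\end{proof}

Differentiating~\eqref{eqn:E1} in $t$ and using~\eqref{eqn:change} gives
\begin{equation}
\label{eqn:V1}
\nabla^2s=\theta\otimes d\chi+d\chi\otimes\theta+rh,
\end{equation}
where $r=\dot p-2sp$ depends linearly on the variation. Applying $d$, we get
\begin{equation}
\label{eqn:V2}
R_{\nabla s}+d\chi\wedge A+\theta\wedge\nabla^2\chi=dr\wedge h .
\end{equation}
Let $H=\theta^\perp$. Restrict the first two arguments of a three-tensor to $H$, and let brackets denote its class modulo the tensors $\zeta\wedge h$. Define smooth bundle maps
\[ \Lambda(\xi)=[R_\xi],\qquad \Phi(\eta)=[\eta\wedge A]. \]
Then $\Phi(\theta)=0$, and~\eqref{eqn:V2} implies
\begin{equation}
\label{eqn:V3}
\Lambda(\nabla s)+\Phi(d\chi)=0 .
\end{equation}

\begin{lem}
\label{lem:second}
Suppose that $ds=0$ and $d\chi=b_0\theta$ at $x$. Then there are $b_1,b_2\in\bR$ such that, at $x$,
\begin{gather}
\label{eqn:V4} \nabla^2\chi=-b_0A+b_1h+b_2\theta^2,\qquad dr=b_1\theta,\\
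\label{eqn:V5} r\Lambda(X)+\Phi(b_1X-2b_0AX)=0\quad\text{for all }X\in H .
\end{gather}
\end{lem}

\begin{proof}
At $x$, \eqref{eqn:V2} reads $\theta\wedge(\nabla^2\chi+b_0A)=dr\wedge h$, so Lemma~\ref{lem:algebra} gives~\eqref{eqn:V4}. Regard $b_0$ as a constant. By~\eqref{eqn:V3} we have $\Lambda(\nabla s)+\Phi(d\chi-b_0\theta)=0$ near $x$, and both arguments vanish at $x$. Differentiating along $X\in H$ and using~\eqref{eqn:V1} and~\eqref{eqn:V4} gives~\eqref{eqn:V5}.
\end{proof}

\subsection{Families with nonzero Cotton tensor}

In this subsection $n\geq4$. We need two algebraic lemmas.

\begin{lem}
\label{lem:kernel}
A unit vector $\eta\in H$ lies in $\ker\Phi$ if and only if there is $\alpha'\in\bR$ with $AY=\alpha'Y$ for all $Y\in\{\theta,\eta\}^\perp$. At points where $C\neq0$, we have $\dim\ker\Phi\leq2$.
\end{lem}

\begin{proof}
The condition $\Phi(\eta)=0$ means that, for some $\zeta$,
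\[ \eta(X)AY-\eta(Y)AX=\zeta(X)Y-\zeta(Y)X\quad\text{for all }X,Y\in H. \]
Let $E=\{\theta,\eta\}^\perp$, which has dimension at least two. Taking $X,Y\in E$ gives $\zeta|_E=0$. Taking $X=\eta$ then gives $AY=\zeta(\eta)Y$ on $E$. For the converse, take $\zeta=\alpha'\eta$.

If $\ker\Phi\cap H$ contains two orthonormal vectors, the two corresponding spaces $E$ span $H$ and meet nontrivially. So $A$ acts on $H$ as a scalar. Then $A$ is a combination of $h$ and $\theta^2$, and $C=0$ by~\eqref{eqn:cotton}.
\end{proof}

\begin{lem}
\label{lem:weyl}
Let $E\subset U\subset T_xM$ be subspaces of dimensions $n-2$ and $n-1$, and let $U'\subset U$ have dimension at least $n-2$. Suppose that for each $\xi\in U'$ there is a covector $\zeta$ with
\[ W_\xi(X,Y,Z)=(\zeta\wedge h)(X,Y,Z)\quad\text{for all }X\in T_xM,\ Y\in E,\ Z\in U. \]
Then $W(x)=0$.
\end{lem}

\begin{proof}
Given $X$, choose a unit vector $Y\in E$ orthogonal to $X$. Then $\zeta(X)=W_\xi(X,Y,Y)$, so $\zeta$ is unique and linear in $\xi$. Taking $Z=\xi$ gives $\zeta(X)\lp Y,\xi\rp=\zeta(Y)\lp X,\xi\rp$. Thus $\zeta$ is proportional to $\xi$ unless $\xi\perp E$. Since $\dim U'\geq2$ and $\dim(U\cap E^\perp)=1$, proportionality holds on a dense subset of $U'$. Hence $\zeta=b\xi$ on $U'$ for one constant $b$.

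Choose an orthonormal basis with $e_1\perp U$ and $e_3,\dots,e_n\in E$, and write $W_{ijkl}=W_{e_k}(e_i,e_j,e_l)$. Since $U'\wedge U=\Lambda^2U$, we obtain
\[ W_{ijkl}=b(\delta_{ik}\delta_{jl}-\delta_{jk}\delta_{il})\quad\text{for all $i$, all $j\geq3$ and all $k,l\geq2$}. \]
By skew-symmetry this also holds whenever $i,j,k,l\geq2$. As $W$ is tracefree, $W_{1j1l}=-(n-2)b\,\delta_{jl}$ for $j,l\geq2$, and a second trace gives $b=0$.

Up to symmetries, only the components $W_{12kl}$ with $k,l\geq2$ remain. For $k,l\geq3$, the Bianchi identity gives $W_{12kl}=-W_{1kl2}-W_{1l2k}=0$. Finally, $W_{12l2}=-\sum_{j\geq3}W_{1jlj}=0$ for $l\geq3$.
\end{proof}

\begin{prop}
\label{prop:cotton}
If $n\geq4$ and the Cotton tensor of some $h_t$ is not identically zero, then $k\leq n+3$.
\end{prop}

\begin{proof}
The set of pairs $(t,x)$ with $C\neq0$ is open and nonempty. On it, $\theta\neq0$ by~\eqref{eqn:cotton}, and $\ker\Phi$ has dimension one or two by Lemma~\ref{lem:kernel}.

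\emph{Case 1: $\ker\Phi=\bR\theta$ at some pair in this set.} Fix that $t$. The same equality holds on an open set $M'\subset M$.

Consider a variation with $ds=0$ and $r=0$ at a point of $M'$. By~\eqref{eqn:V3}, $d\chi=b_0\theta$ there. By~\eqref{eqn:V5}, $b_1X-2b_0AX\in\bR\theta$ for all $X\in H$. If $b_0\neq0$, then $A$ acts as a scalar on a hyperplane of $H$, and Lemma~\ref{lem:kernel} contradicts $\ker\Phi=\bR\theta$. So $b_0=0$, and then $b_1=0$. Thus $d\chi$, $\nabla^2s$ and $dr$ all vanish at that point.

Choose $x\in M'$ near which the evaluation map $V\to T^\ast M\oplus\bR$, $(s,\chi)\mapsto(ds,r)$, has constant rank. By the previous paragraph there is a smooth bundle map $\Psi$ near $x$ with $d\chi=\Psi(ds,r)$ for all variations. If $(ds,r)$ vanishes at $x$, then so does its covariant derivative, and hence $\nabla^2\chi(x)=0$. By Lemma~\ref{lem:jet}, a variation is therefore determined by $(s,\chi,ds,r)$ at $x$. This gives $k\leq n+3$.

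\emph{Case 2: $\dim\ker\Phi=2$ whenever $C\neq0$.} Fix $t$ with $C\not\equiv0$, and let
\[ \mD_x=\{\nabla s(x)\colon(s,\chi)\in V\}. \]
Since $C$ is a multiple of $\delta W$, we can choose $x$ with $C(x)\neq0$ and $W(x)\neq0$, near which $\mD$ has constant rank. We claim that $\dim\mD_x\leq n-2$.

At $x$, choose a unit covector $\eta\in\ker\Phi\cap H$ depending smoothly on the parameter near $t$. Let $E=\{\theta,\eta\}^\perp$, let $\alpha'$ be as in Lemma~\ref{lem:kernel}, and put $w=-\kappa(A\eta-\alpha'\eta)$. Then $w\perp E$, and~\eqref{eqn:cotton} takes the form
\[ C=(\theta\wedge\eta)\otimes w+\zeta_0\wedge h \]
for a covector $\zeta_0$. Here $w\neq0$, because $C$ is nonzero and tracefree. This identity holds for all nearby parameter values, so we may differentiate it. By~\eqref{eqn:change},
\[ W_{\nabla s}=(\dot\theta\wedge\eta+\theta\wedge\dot\eta)\otimes w+(\theta\wedge\eta)\otimes\dot w+(\dot\zeta_0-2s\zeta_0)\wedge h . \]
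The first two terms vanish on $(X,Y,Z)$ when $Y\in E$ and $Z\in U:=w^\perp$. If $\dim\mD_x\geq n-1$, then Lemma~\ref{lem:weyl} with $U'=\mD_x\cap U$ gives $W(x)=0$. This contradiction proves the claim.

Let $V'\subset V$ consist of the variations for which $s$, $\chi$ and $ds$ vanish at $x$. By the claim, $k\leq n+\dim V'$. For a variation in $V'$, the field $\nabla s$ is a section of $\mD$ vanishing at $x$. So $\nabla^2s(x)$ takes values in $\mD_x$, and has rank at most $n-2$. On the other hand, $\theta\otimes d\chi+d\chi\otimes\theta$ has at most one positive and at most one negative eigenvalue, counted with multiplicity. If $r(x)\neq0$, then~\eqref{eqn:V1} would give $\nabla^2s(x)$ rank at least $n-1$. Hence $r(x)=0$ on $V'$.

By~\eqref{eqn:V3}, $d\chi(x)$ lies in the plane $\ker\Phi$ for variations in $V'$. If also $d\chi(x)=0$, then $\nabla^2s(x)=0$, and~\eqref{eqn:V5} gives $b_1H\subset\ker\Phi$. As $\dim H\geq3$, we get $b_1=0$, so the two-jet of the variation is determined by $b_2$. By Lemma~\ref{lem:jet}, $\dim V'\leq3$.
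\end{proof}

\subsection{Families with vanishing Cotton tensor}

The next two results show that the remaining families are governed by almost Einstein scales. The warped product arguments in them go back to Brinkmann~\cite{Brinkmann}; see also~\cite{CaoChen,Catino,JW}.

\begin{prop}
\label{prop:warped}
Suppose that $h=h_t$ has $C\equiv0$, and let $\theta(x)\neq0$. On a connected neighborhood of $x$ we have $h=dz^2+f(z)^2g_N$ and $\phi=\phi(z)$, with $g_N$ Einstein. If the almost Einstein scales on this neighborhood form a space of dimension $\ell$, then $k\leq2\ell+1$.
\end{prop}

\begin{proof}
Since $K=0$ and $\beta=0$, Lemma~\ref{lem:closed} shows that $d|\theta|$ and $d\alpha$ are multiples of $\theta$. So locally $\nu=dz$, the functions $\phi$, $|\theta|$ and $\alpha$ depend only on $z$, and $\nabla^2z=\alpha|\theta|^{-1}(h-dz^2)$. This gives the warped product form, and we take $N$ connected. On $TN$ we have $\Ric=q(z)h$, which forces $\Ric_N=(n-2)\epsilon g_N$ for a constant $\epsilon$.

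Let $\mO$ be the space of functions on $N$ whose Hessian is pure trace. For $\psi\in\mO$, taking the divergence of the Hessian shows that $\nabla_N^2\psi=(b_\psi-\epsilon\psi)g_N$ for a constant $b_\psi$. The metric $f^{-2}h=dy^2+g_N$ has $P_0=-\epsilon(dy^2)_0$. In this scale, $\psi+F(y)$ is therefore an almost Einstein scale whenever $F''-\epsilon F=b_\psi$. Such pairs $(\psi,F)$ form a space of dimension $\dim\mO+2$, and those with $\psi+F=0$ form a line. Hence
\begin{equation}
\label{eqn:ell}
\ell\geq\dim\mO+1 .
\end{equation}

The tangential and mixed components of~\eqref{eqn:V1} are
\begin{equation}
\label{eqn:split}
\nabla_N^2s=(rf^2-ff's_z)g_N,\qquad d_N\left(s_z-\tfrac{f'}fs-\phi'\chi\right)=0 .
\end{equation}
So on each slice $s$ lies in $\mO$, and then so do $s_z$ and $\chi$. Restricting $(s,\chi)$ to the slice through $x$ gives a linear map $V\to(\mO/\bR)^2$.

Take a variation in its kernel for which $s,s_z,\chi,\chi_z,\chi_{zz}$ vanish at $x$. At $x$ we have $ds=d\chi=0$. Also $r=0$ by~\eqref{eqn:split}, so $\nabla^2s=0$. By~\eqref{eqn:V4}, $\nabla^2\chi=b_1h+b_2\theta^2$. This tensor vanishes on $TN\times TN$ and on $(\partial_z,\partial_z)$, so it is zero. By Lemma~\ref{lem:jet} the variation is zero. The kernel thus has dimension at most five, and~\eqref{eqn:ell} gives
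\[ k\leq2(\dim\mO-1)+5\leq2\ell+1. \qedhere \]
\end{proof}

\begin{prop}
\label{prop:existence}
Let $\sigma_1,\dots,\sigma_\ell$ be linearly independent almost Einstein scales, with $\ell\geq2$. Suppose that $\sigma_1(x)>0$ and $d(\sigma_2/\sigma_1)(x)\neq0$. Then a neighborhood of $x$ carries a $(2\ell+1)$-parameter family.
\end{prop}

\begin{proof}
Let $I_j=\frac1n\bD\sigma_j$, $g_1=\sigma_1^{-2}\bg$ and $y=\sigma_2/\sigma_1$. Put $Q(y)=|I_2-yI_1|^2$, a polynomial in $y$ with constant coefficients. Since $I_1$ and $I_2$ are parallel, in the scale $g_1$ we have
\[ |dy|^2=Q,\qquad\nabla^2y=\tfrac12Q'g_1,\qquad P=-\tfrac14Q''g_1 . \]
Consider $h=F(y)^{-2}g_1$ and $\phi=G(y)$. By~\eqref{eqn:change}, equation~\eqref{eqn:E1} holds if $F''=\kappa F(G')^2$, and then
\begin{align*}
p&=-\tfrac14Q''F^2+\tfrac12Q'FF'-\tfrac12Q(F')^2,\\
q&=2(n-1)p+\kappa QF^2(G')^2,\\
\tau&=F^2\left(QG''+\tfrac n2Q'G'\right)-(n-2)QFF'G' .
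\end{align*}
By Proposition~\ref{prop:frame}, it suffices to solve
\begin{equation}
\label{eqn:ode}
F''=\kappa F(G')^2,\qquad \tau'=(\gamma\tau-2q)G' .
\end{equation}
The coefficient of $G'''$ is $QF^2>0$. So we may prescribe the five values $F>0$, $F'$, $G$, $G'\neq0$ and $G''$ at $y_0=y(x)$.

We obtain $2(\ell-2)$ further parameters by adding small elements of the span of $\sigma_3,\dots,\sigma_\ell$ to $\sigma_1$ and to $\sigma_2$, keeping the number $y_0$ fixed. Near a base parameter value, all these structures are defined on one neighborhood of $x$. Linear independence is an open condition, so it is enough to check it at the base value.

Suppose that $\dot h=0$ and $\dot\phi=0$. Then $\dot G(y)+G'(y)\dot y=0$. So $\dot y=(\dot\sigma_2-y\dot\sigma_1)/\sigma_1$ equals a constant $b$ on each level set $\Sigma=\{y=y_1\}$. The almost Einstein scales
\[ \dot\sigma_2-y_1\dot\sigma_1-b\sigma_1\qquad\text{and}\qquad\sigma_2-y_1\sigma_1 \]
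therefore both vanish on $\Sigma$.

An almost Einstein scale which vanishes on $\Sigma$ is determined by its normal derivative at one point of $\Sigma$. Indeed, if that derivative is zero, the Hessian at the point is pure trace and vanishes on $T\Sigma$, so the associated parallel tractor vanishes there. Hence the first scale above is a multiple of the second. Since $\dot\sigma_1$ and $\dot\sigma_2$ lie in the span of $\sigma_3,\dots,\sigma_\ell$, it follows that $\dot\sigma_2=y_1\dot\sigma_1$. Varying $y_1$ gives $\dot\sigma_1=\dot\sigma_2=0$. Then $\dot F=\dot G=0$, so the five initial values have zero derivative as well.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
Let $n\geq4$ and $k>n+3$. By Proposition~\ref{prop:cotton}, every $h_t$ has vanishing Cotton tensor, so Proposition~\ref{prop:warped} applies. Since $\phi=\phi(z)$, the metric $g=e^{a\phi}h$ is also a warped product with fiber $N$. This proves (2).

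Suppose in addition that $c$ is not locally conformally flat. By Lemma~\ref{lem:analytic}, $W$ vanishes identically on no open set. Theorem~\ref{thm:gs} then gives $\ell\leq n-3$, so $k\leq2n-5$. For sharpness, take $\bR^{n-4}\times N^4$ with $N$ Ricci flat but not flat, such as the Eguchi--Hanson space. Its Weyl tensor is nonzero, and $1,x_1,\dots,x_{n-4}$ are almost Einstein scales. For $n\geq5$, Proposition~\ref{prop:existence} gives a $(2n-5)$-parameter family near any point. This proves (3).

The bound in (1) is Lemma~\ref{lem:jet}. For $n\geq4$, equality forces local conformal flatness by (3). Suppose that $n=3$ and $k=11$. Now $C$ is conformally invariant, and the Hodge star in its first two arguments turns it into the symmetric Cotton--York tensor $C^\ast$. By~\eqref{eqn:cotton}, $C(X,Y,\theta)=0$ for $X,Y\perp\theta$; that is, $C^\ast(\theta,\theta)=0$. At a noncritical point $x$, Lemma~\ref{lem:jet} shows that the values $L(g_t,\phi_t)(x)$ fill an open subset of $\bP_x$. So the covectors $d\phi_t(x)$ fill an open subset of $T_x^\ast M$, and $C^\ast(x)=0$. Noncritical points are dense, so $C\equiv0$.

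Finally, near a point of a locally conformally flat manifold, apply Proposition~\ref{prop:existence} to the $n+2$ scales $1,x_1,\dots,x_n,|x|^2$ of a Euclidean chart.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Suppose that the connection is flat. Near each $x$, the Frobenius theorem gives a smooth family of parallel sections parametrized by their values in an open subset of $\bP_x$. By parts (1) and (2) this is a $(2n+5)$-parameter family. Theorem~\ref{thm:dimension} then shows that $c$ is conformally flat near $x$.

Conversely, work in a connected conformally Euclidean chart. By Lemma~\ref{lem:jet}, the parallel sections coming from a local $(2n+5)$-parameter family foliate an open subset of $\bP$. The horizontal distribution is integrable there. Over the chart, $\bP$ is connected and the formulas of Definition~\ref{defn:connection} are real analytic. So the distribution is integrable over the whole chart.
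\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We end with four remarks on the scope of these results.

\begin{remark}
\label{rk:range}
No finite-dimensional correspondence exists for $m=2-n$. In that case $\kappa=0$, and Proposition~\ref{prop:frame} remains valid. A flat metric $h$ and any harmonic function $\phi$ satisfy~\eqref{eqn:E1} and~\eqref{eqn:E2}.
\end{remark}

\begin{remark}
The condition $\bX\wedge I\wedge J\neq0$ cannot be dropped. On $\bR^n$ take $y=\lp e,x\rp$ for a unit vector $e$, and solve~\eqref{eqn:ode} with $F=G''=1$ and $F'=G=G'=0$ at $y=0$. As $e$ varies, we get an $(n-1)$-parameter family whose members all have $I=(1,0,0)$ and $J=(0,0,-\frac1n)$ at the origin. One further continuous scalar cannot distinguish them.
\end{remark}

\begin{remark}
Case suspected that the quasi-Einstein pairs of~\cite[Definition~4.1]{Case} need not consist of tractors of the form $\frac1n\bD\sigma$, but did not have an example. Let $I_0=(1,0,0)$ be the null parallel tractor of Euclidean space, and let $f>0$ be any function. Put $I=f^mI_0$ and $J=f^{m+n-2}I_0$. Then $(m+n-2)\lp\bX,J\rp\nabla I=m\lp\bX,I\rp\nabla J$, and all inner products among $I$, $J$ and their derivatives vanish. So both equations of that definition hold. For $m\neq0$ and nonconstant $f$, the top slot of $\nabla I$ is nonzero. Those equations alone therefore cannot yield Theorem~\ref{thm:main}.
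\end{remark}

\begin{remark}
For $3\leq n\leq7$ we have not determined the exact largest value of $k$ among conformal classes which are not locally conformally flat. Theorem~\ref{thm:dimension} bounds it by $10$ when $n=3$ and by $n+3$ when $4\leq n\leq7$. The static families in~\cite{Friedrich} show that nontrivial families do occur in dimension three.
\end{remark}

\end{document}
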